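# Quantum noise beyond the Gaussian approximation at split-step cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gaussian split-step Fourier (GSSF) method follows the quantum noise of an $M$-mode pulse at a cost of $O(M^2\log M)$ per step. We show that its error in quadrature variances is of order $1/\bar n$ for a pulse of $\bar n$ photons, the same order as that of linearization. We then give a method that computes the complete $1/\bar n$ term of any homodyne variance in a $\chi^{(3)}$ or $\chi^{(2)}$ waveguide. Without loss, it is deterministic, has the cost of GSSF, and has error $O(1/\bar n^2)$. With or without loss, a randomized version gives an unbiased estimate of the same term at $O(M\log M)$ per step. The remainder and the sampling variance are bounded rigorously. For an instantaneous nonlinearity with group-velocity dispersion of fixed sign, both bounds are independent of $M$.

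## I. Introduction

As nonlinear waveguides operate with fewer photons, corrections to linearized quantum noise begin to limit the squeezing they can produce. Predicting these corrections is difficult because an ultrafast pulse occupies many modes, and each higher cumulant multiplies the size of its description by the number of modes $M$.

Linearized theory is well developed [2,3]. Its adjoint form, known as back-propagation or quantum sensitivity analysis, gives one output variance for the price of a classical simulation [4], and low-rank solvers exist for Bose gases [5]. Ng, Yanagimoto, Jankowski, Fejer and Mabuchi [1] went further with GSSF, which couples the mean and covariance self-consistently and conserves energy. They gave no error estimate.

Non-Gaussian effects can be reached with matrix product states or a few supermodes [6], with perturbative phase-space methods [7], or with a third-order cumulant closure, which costs $O(M^3\log M)$ per step. Rigorous expansions in the inverse particle number are known for mean-field Bose gases [8]. They express corrections through multiple integrals of two-point functions.

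In this paper, we compute the first correction to a measured variance without storing a third cumulant or even a covariance matrix. The resulting errors and costs are as follows.

| Method | Error in a variance | Cost per step |
|---|---|---|
| Linearized adjoint [4] | $O(\bar n^{-1})$ | $O(M\log M)$ |
| GSSF [1] | order $\bar n^{-1}$ | $O(M^2\log M)$ |
| Third-order cumulants | $O(\bar n^{-2})$ on a fixed grid | $O(M^3\log M)$ |
| This work, lossless | $O(\bar n^{-2})$ | $O(M^2\log M)$ |
| This work, $r$ random probes | $O(\bar n^{-2}+\bar n^{-1}r^{-1/2})$, root mean square | $O(rM\log M)$ |

Several ingredients are borrowed. The order counting for moment closures is known in chemical kinetics [9]. Random trace estimation with second-order adjoints is used in uncertainty quantification [10]. Our remainder estimate uses Kato smoothing, which was applied to mean-field limits by Fröhlich, Knowles and Schwarz [11]. Our contributions are the estimator for the full quantum correction and the two grid-independent bounds. The estimator is arranged so that the $O(M)$ vacuum contributions cancel before sampling. All results are analytical.

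## II. Accuracy of the Gaussian approximation in a single mode

We begin with the Kerr oscillator $\hat H=\frac\varepsilon2\hat a^{\dagger2}\hat a^2$, where $\hbar=1$ and $\varepsilon:=1/\bar n$. The input is a coherent state of amplitude $\sqrt{\bar n}$. We follow the number of noise photons, $\nu:=\langle\delta\hat a^\dagger\delta\hat a\rangle$.

### A. Exact and linearized treatments

The exact mean is $\langle\hat a\rangle=\sqrt{\bar n}\exp[\bar n(e^{-i\varepsilon t}-1)]$. Photon-number conservation then gives

$$\nu=t^2-\tfrac12\varepsilon t^4+O(\varepsilon^2).\tag{1}$$

Linearization retains the first term.

### B. Nonlinear Gaussian model

Put $\alpha=\sqrt\varepsilon\, e^{it}\langle\hat a\rangle$ and $c=e^{2it}\langle\delta\hat a^2\rangle$. Using $|\alpha|^2+\varepsilon\nu=1$, the Gaussian equations of Ref. [1] become

$$i\dot\alpha=\varepsilon(\alpha\nu+\bar\alpha c),\qquad i\dot c=(\alpha^2+\varepsilon c)(2\nu+1)+2c,\qquad \dot\nu=2\,\mathrm{Im}(\alpha^2\bar c).$$

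Through first order in $\varepsilon$, their solution is

$$\alpha=1-\tfrac12\varepsilon t^2,\qquad \nu=t^2-\varepsilon(t^4+\tfrac25t^6),$$

$$c=-it-t^2+\varepsilon(-\tfrac12t^2+it^3+\tfrac65it^5+\tfrac25t^6).$$

The correction to the mean is right, but the correction to $\nu$ disagrees with (1). At this order, the Gaussian error in $\nu$ exceeds the linearized error for every $t>0$. The discarded third cumulant is of order $\sqrt\varepsilon$ and enters through a vertex of order $\sqrt\varepsilon$, so it matters as much as the terms that are kept.

## III. Next-order noise propagation in a $\chi^{(3)}$ waveguide

We use the model of Ref. [1] on a periodic grid of $M$ bins, with length $L$ and spacing $\Delta z=L/M$:

$$\hat H=\sum_k\Omega_k\hat a_k^\dagger\hat a_k+\frac{\varepsilon g}{2}\sum_x\hat a_x^{\dagger2}\hat a_x^2,\qquad g:=\frac{\gamma}{\Delta z}.\tag{2}$$

Fourier mode $k$ has Markovian field loss $\kappa_k\in[0,\kappa_{\max}]$. We write $\Omega$ and $\kappa$ for the corresponding matrices. The input is coherent with $\bar n=1/\varepsilon\ge1$ photons. We hold $\gamma$, the normalized input waveform and the propagation time $T$ fixed as $\bar n$ grows.

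For a normalized local oscillator $f$, we want the output variance $V$ of $\sum_x(\bar f_x\hat a_x+f_x\hat a_x^\dagger)$. The vacuum level is $V=1$.

### A. Moment equations through order $1/\bar n$

Let $\hat u:=\sqrt\varepsilon(\hat a,\hat a^\dagger)$, with classical counterpart $u=(\alpha,\alpha^+)$. Normal ordering the equation of motion of any polynomial $p$ gives the exact identity

$$\partial_t\langle{:}p(\hat u){:}\rangle=\big\langle{:}\big(F_i\partial_i+\tfrac\varepsilon2D_{ij}\partial_i\partial_j\big)p(\hat u){:}\big\rangle .\tag{3}$$

Repeated tensor indices are summed. The nonzero coefficients are

$$F_{\alpha_x}=-[(i\Omega+\kappa)\alpha]_x-ig\alpha_x^+\alpha_x^2,\qquad D_{\alpha_x\alpha_x}=-ig\alpha_x^2,$$

and their conjugates. This is the positive-$P$ generator [12], used here only as an algebraic identity.

Let $u(t)$ solve $\dot u=F(u)$. Indices after a comma denote derivatives along this solution. We put $J_{ia}:=F_{i,a}$ and write $S(s,t)$ for the propagator of $J$.

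Appendix B proves that the normally ordered cumulants of $(\hat u-u)/\sqrt\varepsilon$ have expansions in $\sqrt\varepsilon$. The first four are

$$\sqrt\varepsilon\,m+O(\varepsilon^{3/2}),\qquad C+\varepsilon C_1+O(\varepsilon^2),\qquad \sqrt\varepsilon\,K+O(\varepsilon^{3/2}),\qquad O(\varepsilon).$$

Matching powers in the time-integrated form of (3) gives, with zero initial values,

$$
\begin{aligned}
\dot C&=JC+CJ^{\mathsf T}+D,\\
\dot m_i&=J_{ia}m_a+\tfrac12F_{i,ab}C_{ab},\\
\dot K_{ijl}&=\sum_{\rm cyc}\big(J_{ia}K_{ajl}+F_{i,ab}C_{aj}C_{bl}+D_{ij,a}C_{al}\big),\\
\dot C_1&=(JC_1+\delta J\,C+R)+(JC_1+\delta J\,C+R)^{\mathsf T}+\delta D.
\end{aligned}\tag{4}
$$

The sum runs over cyclic permutations of $(i,j,l)$, and

$$\delta J_{ia}=F_{i,ab}m_b+\tfrac12F_{i,abc}C_{bc},\qquad \delta D_{ij}=D_{ij,a}m_a+\tfrac12D_{ij,ab}C_{ab},\qquad R_{ij}=\tfrac12F_{i,ab}K_{abj}.$$

With $w_T:=(\bar f,f)$, the first two coefficients of $V$ are

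$$V_0=1+w_T^{\mathsf T}C(T)w_T,\qquad V_1=w_T^{\mathsf T}C_1(T)w_T.$$

GSSF is the closure of (3) that sets all cumulants above the second to zero. On a fixed grid its solution is smooth in $\varepsilon$, and its expansion obeys (4) with $R=0$. Direct evaluation of $R$ would require the $O(M^3)$ entries of $K$.

### B. The adjoint split-step method

Subscripts 1 and 2 on vectors and matrices denote the annihilation and creation blocks. After solving for $u$, we make three vector sweeps:

$$
\begin{aligned}
-\dot w&=J^{\mathsf T}w,& w(T)&=w_T,\\
\dot y&=Jy+Dw,& y(0)&=0,\\
-\dot\zeta_a&=(J^{\mathsf T}\zeta+2Wy)_a+w_iw_jD_{ij,a},&\zeta(T)&=0,
\end{aligned}\tag{5}
$$

where $W_{ab}:=w_iF_{i,ab}$. Then $y=Cw$, so $V_0=1+w_T^{\mathsf T}y(T)$. With $N:=\begin{pmatrix}0&1\\0&0\end{pmatrix}$, define

$$
\begin{aligned}
X_{ab}&=\tfrac12\zeta_iF_{i,ab}+w_iF_{i,abc}y_c+\tfrac12w_iw_jD_{ij,ab},\\
P_{ab}&=F_{a,bc}y_c+w_lD_{al,b},\\
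Q&=2P^{\mathsf T}-W(N+N^{\mathsf T}),\\
Z_{ab}&=D_{ab,c}y_c-\tfrac12[\mathrm{diag}(W_{22},W_{11})]_{ab}.
\end{aligned}\tag{6}
$$

These matrices and $W$ are local: they couple only variables in the same bin.

A *probe* consists of one forward and one backward sweep,

$$
\begin{aligned}
d\xi&=J\xi\,dt+(\sqrt{2\kappa}\,dB,\,0),&\xi(0)&=(v,0),\\
-\dot\eta&=J^{\mathsf T}\eta+W\xi,&\eta(T)&=0.
\end{aligned}\tag{7}
$$

Here $v$ and the Brownian motion $B$ are independent circular complex Gaussians, with $\mathbb E\,vv^\dagger=1$ and $\mathbb E\,dB\,dB^\dagger=dt$. The backward equation is solved along the stored path. The probe returns

$$
\begin{aligned}
\Upsilon:=\tfrac12\|\eta_1(0)\|^2+\int_0^T\Big\{\eta_1^{\mathsf T}\kappa\bar\eta_1+2\,\mathrm{Re}\big[&\xi_2^\dagger(X\xi+Q\eta)_1\\
&+\xi_1^\dagger Z_{11}\eta_1-\xi_2^\dagger Z_{22}\eta_2\big]\Big\}\,dt .
\end{aligned}\tag{8}
$$

Every sweep uses only Fourier multipliers and local products, so it costs $O(M\log M)$ per step.

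Two numbers control the errors. The first is a two-photon density of states,

$$\Gamma:=\sup_{k_0,E}\frac1L\sum_k\big(1+|\Omega_k+\Omega_{k_0-k}-E|\big)^{-3/4},\tag{9}$$

with wavenumbers added modulo the grid. Always $\Gamma\le1/\Delta z$. If $|\Omega''|\ge\beta>0$ across the band, Appendix A shows that

$$\Gamma\le4/L+3/\sqrt\beta\qquad\text{for every }M.\tag{10}$$

The second is a bound $\mu$ on $|\alpha(t)|_{\mathbb A}$ for $t\le T$. Here $|\alpha|_{\mathbb A}:=L^{-1/2}\sum_k|\tilde\alpha_k|$, and $\tilde\alpha$ is the unitary discrete Fourier transform. This norm bounds the peak amplitude $\max_x|\alpha_x|/\sqrt{\Delta z}$ and can be read from the classical simulation. For the lossless nonlinear Schrödinger equation with $L\ge1$, energy conservation bounds it in terms of the $H^1$ norm of the input, independently of $M$.

We write $\lesssim$ for inequality up to a constant depending only on $T,\gamma,\Gamma,\mu,\kappa_{\max}$ and any integer orders in the statement. Both theorems also hold for the $\chi^{(2)}$ model of Sec. IV.

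**Theorem 1 (accuracy).** For every normalized $f$ and every $0<\varepsilon\le1$, we have $|V_1|\lesssim1$ and

$$|V-V_0-\varepsilon V_1|\lesssim\varepsilon^2 .$$

**Theorem 2 (cost).**

1. $\mathbb E\,\Upsilon=V_1$.
2. If $\kappa=0$, then $V_1=\sum_j\Upsilon|_{v=e_j}$ for any orthonormal basis $\{e_j\}$.
3. If $|f|_{\mathbb A}\le\mu$, then $\mathrm{Var}\,\Upsilon\lesssim1$.

Theorem 1 is proved in Appendix B, and part 3 of Theorem 2 in Appendix C. Together the theorems give the last two rows of the table.

Because Theorem 1 is uniform in $f$, it bounds the error of the quadrature covariance matrix in operator norm. Suppose $f$ is a linearized squeezing supermode whose eigenvalue is simple, with spectral gap $\delta$. Eigenvalue perturbation theory then shows that $V_0+\varepsilon V_1$ gives the exact squeezing level with error $\lesssim\varepsilon^2(1+1/\delta)$ for $\varepsilon\ll\delta$.

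### C. Derivation of the estimator

We now prove parts 1 and 2 of Theorem 2.

*Contraction with the local oscillator.* Differentiating $w^{\mathsf T}C_1w$ cancels the $J$ terms and gives

$$V_1=\int_0^T\big[2w^{\mathsf T}\delta J\,y+w^{\mathsf T}\delta D\,w+\mathrm{Tr}(W\Theta)\big]dt,\qquad \Theta_{ab}:=K_{abl}w_l .$$

The coefficient of $m$ in the integrand is the source in the equation for $\zeta$. Integrating $\partial_t(\zeta^{\mathsf T}m)$ therefore turns the first two terms into $\int\mathrm{Tr}(XC)\,dt$.

By (4) and (5), $\Theta$ obeys the closed equation

$$\dot\Theta=J\Theta+\Theta J^{\mathsf T}+PC+CP^{\mathsf T}+(D_{ab,c}y_c)_{ab}+CWC .$$

Define $Y(t):=\int_t^TS(s,t)^{\mathsf T}W(s)S(s,t)\,ds$. Integrating $\partial_t\mathrm{Tr}(Y\Theta)$ expresses $\int\mathrm{Tr}(W\Theta)\,dt$ as the integrated trace of $Y$ against the last four terms.

*Removal of the dense product $CWC$.* Put $G:=C+N$. Since $C$ is symmetric,

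$$CWC=\tfrac12(GWG^{\mathsf T}+G^{\mathsf T}WG)-\tfrac12(N+N^{\mathsf T})WC-\tfrac12CW(N+N^{\mathsf T})-\tfrac12\mathrm{diag}(W_{22},W_{11}).$$

It follows that

$$V_1=\int_0^T\mathrm{Tr}(XC+QYC+YZ)\,dt+I,\qquad I:=\tfrac12\int_0^T\mathrm{Tr}\big[Y(GWG^{\mathsf T}+G^{\mathsf T}WG)\big]dt.\tag{11}$$

The model satisfies $J_{12}=D_{11}$, $J_{21}=D_{22}$, $J_{22}=\bar J_{11}$ and $J_{11}+J_{11}^\dagger=-2\kappa$. Hence

$$\dot G=JG+GJ^{\mathsf T}+\Lambda,\qquad G(0)=N,\qquad\Lambda:=\begin{pmatrix}0&2\kappa\\0&0\end{pmatrix}.$$

*The local traces.* Define $\xi^\sharp:=(\bar\xi_2,\bar\xi_1)$. The matrices $J,W,X,Q,Z,C,Y$ all commute with $\sharp$. The trace of any such matrix is twice the real part of the trace of its 11 block.

From (7),

$$\mathbb E\,\xi\xi^{\sharp\mathsf T}=G,\qquad \mathbb E\,\eta\xi^{\sharp\mathsf T}=YG .$$

The first block columns of $G$ and $C$ agree. Therefore

$$\mathrm{Tr}(XC+QYC)=2\,\mathrm{Re}\,\mathbb E\,\xi_2^\dagger(X\xi+Q\eta)_1 .$$

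Next, $\mathbb E\,\eta_1\xi_1^\dagger=(YC)_{12}+Y_{11}$ and $\mathbb E\,\eta_2\xi_2^\dagger=(YC)_{21}=\overline{(YC)_{12}}$. Since $Z$ is block diagonal,

$$\mathrm{Tr}(YZ)=2\,\mathrm{Re}\,\mathbb E\big[\xi_1^\dagger Z_{11}\eta_1-\xi_2^\dagger Z_{22}\eta_2\big].$$

*The remaining term.* Let

$$\mathcal G(s,t):=\mathbb E\,\xi(s)\xi^\sharp(t)^{\mathsf T}=S(s,0)NS(t,0)^{\mathsf T}+\int_0^{\min(s,t)}S(s,t')\Lambda S(t,t')^{\mathsf T}dt'.\tag{12}$$

For $s\ge t$ we have $\mathcal G(s,t)=S(s,t)G(t)$ and $\mathcal G(t,s)^{\mathsf T}=S(s,t)G(t)^{\mathsf T}$. The two terms of $I$ thus supply the two time orderings in

$$2I=\iint_{[0,T]^2}\mathrm{Tr}\big[W(s)\mathcal G W(t)\mathcal G^{\mathsf T}\big]ds\,dt=\mathbb E\iint_{[0,T]^2}\xi(s)^{\mathsf T}W(s)\,\mathcal G(s,t)\,W(t)\xi^\sharp(t)\,ds\,dt .$$

Insert (12) and use $\eta(t)=\int_t^TS(s,t)^{\mathsf T}W(s)\xi(s)\,ds$. The result is

$$2I=\mathbb E\Big[\eta(0)^{\mathsf T}N\eta^\sharp(0)+\int_0^T\eta^{\mathsf T}\Lambda\eta^\sharp dt\Big]=\mathbb E\Big[\|\eta_1(0)\|^2+2\int_0^T\eta_1^{\mathsf T}\kappa\bar\eta_1\,dt\Big].$$

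Together with (11), this proves part 1. Without loss, $\Upsilon$ is a Hermitian form in $v$. Its mean is its trace, which proves part 2. ∎

### D. Example: The error of GSSF for an arbitrary pulse

The failure seen in Sec. II occurs for every Kerr pulse.

**Proposition 3.** Fix any grid, dispersion, loss, $\gamma\ne0$ and nonzero input. Except at isolated values of $T$, there is a local oscillator for which $\bar n(V-V_{\rm GSSF})$ has a nonzero limit as $\bar n\to\infty$.

*Proof.* By (4), the limit is $w_T^{\mathsf T}\Delta(T)w_T$, where $\dot\Delta=J\Delta+\Delta J^{\mathsf T}+R+R^{\mathsf T}$ and $\Delta(0)=0$.

At short times $C=tD(0)+O(t^2)$. The only entries of $K$ at order $t^2$ are then $K_{\alpha_x\alpha_x\alpha_x}=-3g^2\alpha_x^3t^2$ and their conjugates. Consequently,

$$\Delta_{\alpha_x\alpha_x}(T)=2ig^3|\alpha_x(0)|^2\alpha_x(0)^2\,T^3+O(T^4).$$

The matrix $\Delta$ is real analytic in $T$ and not identically zero, so its zeros are isolated. A nonzero symmetric matrix cannot have a vanishing quadratic form on all vectors $(\bar f,f)$, because these form a real form of the full complex space. ∎

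## IV. Next-order noise propagation in a $\chi^{(2)}$ waveguide

For the two-envelope model of Ref. [1], let $\hat a$ be the fundamental and $\hat b$ the second harmonic, each with its own dispersion and loss. The interaction is

$$\hat H_I=\frac{i\sqrt\varepsilon\,g}{2}\sum_x\big(\hat b_x\hat a_x^{\dagger2}-\hat b_x^\dagger\hat a_x^2\big),\qquad g:=\frac{\gamma}{\sqrt{\Delta z}}.$$

With $\alpha=(\phi,\psi)$, Eq. (3) holds with

$$F_\phi=-(i\Omega_1+\kappa_1)\phi+g\psi\phi^+,\qquad F_\psi=-(i\Omega_2+\kappa_2)\psi-\tfrac g2\phi^2,\qquad D_{\phi_x\phi_x}=g\psi_x .$$

The block identities used in Sec. III C remain true, so Eqs. (4)–(8) apply unchanged. The local oscillator may span both envelopes. Only the fundamental dispersion $\Omega_1$ enters $\Gamma$, so the phase mismatch, group-velocity mismatch and second-harmonic dispersion are unrestricted.

### A. Example: Pump noise in vacuum squeezing

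Take one lossless mode per envelope, with $g=1$, $\phi=0$ and $\psi=1$. Let $q=\phi+\phi^+$ and $p=-i(\phi-\phi^+)$, and define $q_b,p_b$ likewise for the pump. Then

$$F_q=\tfrac12(q_bq+p_bp),\quad F_p=\tfrac12(p_bq-q_bp),\quad F_{q_b}=-\tfrac14(q^2-p^2),\quad F_{p_b}=-\tfrac12qp,$$

with $D_{qq}=-D_{pp}=q_b$ and $D_{qp}=p_b$. Writing $k(t):=\frac12\sinh2t-t$, Eqs. (4) give

$$C_{qq}=e^{2t}-1,\quad C_{pp}=e^{-2t}-1,\quad m_{q_b}=-\tfrac14\dot k,\quad K_{p_bqp}=k,\quad K_{q_bpp}=e^{-2t}k .$$

For the squeezed quadrature, $V_0=e^{-2T}$ and

$$V_1=\tfrac14e^{-2T}k(T)+e^{-2T}\int_0^T(e^{2t}-1)\,k(t)\,dt .$$

GSSF keeps only the first term, which is below $1/16$ at every gain. The second term is positive and grows as $e^{2T}/16$. It is the known pump-noise limit on squeezing [13], which provides a check on (4). Equation (8) evaluates this limit for pulses with arbitrary dispersion and loss.

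## V. Conclusions

We have shown that the first non-Gaussian correction to a homodyne variance can be computed with vector split-step sweeps alone. In a lossless waveguide, this gains one order in $1/\bar n$ over GSSF at the same cost per step. With random probes, a prescribed accuracy in $V_1$ needs a number of sweeps that depends on neither $M$ nor $\bar n$, provided $\Gamma$ and $\mu$ stay bounded.

The method treats one local oscillator at a time, whereas GSSF returns a whole covariance matrix. The constants grow with gain, and the theorems do not cover parametric generation driven into saturation. With loss, the stated cost applies to the randomized version. Costs are per step, as in Ref. [1], and we have not analyzed the time-stepping error.

## Appendix A: Discretization and linear losses

**Proof of (10).** For fixed $k_0$, aliasing divides the band into at most two intervals. On each, the pair frequency $\omega(k)=\Omega_k+\Omega_{k_0-k}$ has $|\omega''|\ge2\beta$.

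The set $|\omega-E|\le s$ therefore consists of at most four intervals, each of length at most $\sqrt{2s/\beta}$. Its number of grid points, divided by $L$, is at most $4/L+(2/\pi)\sqrt{2s/\beta}$. Integrate against $\frac34(1+s)^{-7/4}ds$ and use $\int_0^\infty s^{1/2}(1+s)^{-7/4}ds\le4$. ∎

**Loss.** We represent loss by flat vacuum reservoirs [14], whose reduced dynamics is the Lindblad equation of Ref. [1]. The free Hamiltonian $H_0$ is then the second quantization of a self-adjoint one-photon operator $h$.

Mode $k$ together with its reservoir has one-photon space $L^2(\mathbb R,d\omega)$, on which $h$ multiplies by $\omega$. The waveguide mode is a unit vector with spectral density $\ell_{\kappa_k}(\omega-\Omega_k)$. Here $\ell_\sigma$ is the normalized Lorentzian of half-width $\sigma$, read as a point mass when $\sigma=0$.

Let $\mathcal N$ count all photons, including those in the reservoirs. Define the pair-annihilation map

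$$A\Psi:=(\Delta z^{-1/2}\hat a_x^2\Psi)_x,$$

which takes values in $\ell^2\otimes$ Fock space.

**Lemma 4.** On the $n$-photon sector, $\|A(1+|H_0-E|)^{-3/8}\|\lesssim n$, uniformly in $E$.

*Proof.* On symmetric wave functions, $A$ is $\sqrt{n(n-1)}$ times a contraction of the first two photons. At pair momentum $k_0$, this contraction is $L^{-1/2}\sum_k$ of the amplitude in waveguide modes $(k,k_0-k)$. The other photons only shift $E$.

Put $\theta(s)=(1+|s|)^{-3/4}$. By Cauchy–Schwarz, the squared norm is at most

$$n^2\sup_{k_0,E}\frac1L\sum_k(\ell_{\kappa_k+\kappa_{k_0-k}}*\theta)(\Omega_k+\Omega_{k_0-k}-E).$$

Half the mass of $\ell_1$ lies in $[-1,1]$, so $\theta\le4\,\ell_1*\theta$. With $b=1+2\kappa_{\max}$ and $\sigma\le2\kappa_{\max}$, it follows that

$$\ell_\sigma*\theta\le4\,\ell_{\sigma+1}*\theta\le4b\,\ell_b*\theta .$$

The last convolution kernel does not depend on $k$. The supremum is therefore at most $4b\Gamma$. ∎

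## Appendix B: Grid-independent expansion of the state

For integer $p$, define

$$\|\Psi\|_p:=\sup_{t\le T}\|(\mathcal N+1)^p\Psi(t)\|,\qquad |\Psi|_p^2:=\int_0^T\|(\mathcal N+1)^p\Psi(t)\|^2dt .$$

Evolution equations are understood in Duhamel form. On each fixed grid all norms below are finite, because $\|A\Psi\|\le\Delta z^{-1/2}\|\mathcal N\Psi\|$.

Call $\mathcal V(t)$ *admissible* if

$$\mathcal V=Z_0+A^\dagger Z_1+Z_2A+cA^\dagger A,$$

where $|c|\lesssim1$, each $Z_j$ changes the photon number by at most one, and $\|Z_j(\mathcal N+1)^{-1}\|\lesssim1$.

### 1. A smoothing estimate

**Lemma 5.** Let $\mathcal V$ be admissible. Suppose $H_0+\mathcal V$ has a unitary propagator $U(t,s)$ satisfying

$$\|(\mathcal N+1)^pU(t,s)(\mathcal N+1)^{-p}\|\lesssim1\quad\text{for all integers }p.\tag{B1}$$

Then a solution of $i\dot\Psi=(H_0+\mathcal V)\Psi+\varphi+A^\dagger\vartheta$ obeys

$$\|\Psi\|_p+|A\Psi|_p\lesssim\|(\mathcal N+1)^{p+8}\Psi(0)\|+|\varphi|_{p+8}+|\vartheta|_{p+8}.$$

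*Proof.* For $\lambda\ge1$, let $\mathcal R=(H_0-E-i\lambda)^{-1}$. On the $n$-photon sector, Lemma 4 and the spectral theorem give

$$\|A\mathcal RA^\dagger\|\lesssim n^2\lambda^{-1/4},\qquad\|A\mathcal R\|\lesssim n\lambda^{-5/8},\qquad\int\|A\mathcal R\Phi\|^2dE\lesssim n^2\lambda^{-1/4}\|\Phi\|^2 .$$

Set $\varphi'=\varphi+Z_0\Psi+Z_2A\Psi$ and $\vartheta'=\vartheta+Z_1\Psi+cA\Psi$. Adding and subtracting a damping term gives, in sector $n$,

$$\Psi_n(t)=e^{-(iH_0+\lambda)t}\Psi_n(0)+\int_0^te^{-(iH_0+\lambda)(t-s)}\big(\lambda\Psi_n-i\varphi'_n-iA^\dagger\vartheta'_{n-2}\big)ds .$$

Extend the sources by zero beyond $T$ and apply Plancherel's theorem in time:

$$|A\Psi_n|_0\lesssim n\lambda^{-1/8}\|\Psi_n(0)\|+n\lambda^{3/8}|\Psi_n|_0+n\lambda^{-5/8}|\varphi'_n|_0+n^2\lambda^{-1/4}|\vartheta'_{n-2}|_0 .$$

Choose $\lambda=\lambda_0(n+1)^8$, multiply by $(n+1)^p$, and sum the squares. Weights of neighboring sectors are comparable, so

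$$|A\Psi|_p\lesssim\lambda_0^{3/8}\|\Psi\|_{p+4}+|\varphi|_p+|\vartheta|_p+\lambda_0^{-1/4}|A\Psi|_p .$$

A sufficiently large $\lambda_0\lesssim1$ absorbs the last term, leaving

$$|A\Psi|_p\lesssim\|\Psi\|_{p+4}+|\varphi|_p+|\vartheta|_p .\tag{B2}$$

This holds for every integer $p$ and in either time direction.

Apply (B2) and (B1) to the homogeneous solution $U(\cdot,t)\Phi$. For any $\Phi$,

$$\Big|\Big\langle\Phi,\int_0^tU(t,s)A^\dagger\vartheta\,ds\Big\rangle\Big|\le|AU(\cdot,t)\Phi|_{-p-4}\,|\vartheta|_{p+4}\lesssim\|(\mathcal N+1)^{-p}\Phi\|\,|\vartheta|_{p+4}.$$

Duhamel's formula now gives

$$\|\Psi\|_p\lesssim\|(\mathcal N+1)^p\Psi(0)\|+|\varphi|_p+|\vartheta|_{p+4}.$$

Substituting this into (B2) finishes the proof. ∎

### 2. The fluctuation Hamiltonian

Let $\mathcal D(t)$ displace the field by $\varepsilon^{-1/2}$ times the classical solution, including its reservoir part. That solution has squared norm at most 2, by conservation of photon number or of the Manley–Rowe invariant.

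Up to a phase, the exact state is $\mathcal D(t)\chi(t)$, where

$$i\dot\chi=(H_2+\sqrt\varepsilon H_3+\varepsilon H_4)\chi,\qquad\chi(0)=|0\rangle .$$

Write $\alpha(x)=\alpha_x/\sqrt{\Delta z}$, and likewise $\psi(x)$. The quadratic part is

$$H_2=H_0+d\Gamma(h_1)+\tfrac12\sum_x(\pi_x\hat a_x^{\dagger2}+{\rm H.c.}),$$

where $d\Gamma(h_1)$ is the second quantization of a local one-photon operator with $\|h_1\|\lesssim1$. The other terms are as follows.

- For $\chi^{(3)}$: $\pi_x=\gamma\alpha(x)^2$, $\;H_3=\gamma A^\dagger(\alpha(x)\hat a_x)_x+{\rm H.c.}$, and $H_4=\frac\gamma2A^\dagger A$.
- For $\chi^{(2)}$: $\pi_x=i\gamma\psi(x)$, $\;H_3=\frac{i\gamma}2A^\dagger(\hat b_x)_x+{\rm H.c.}$, and $H_4=0$.

In both cases $\max_x|\pi_x|+\Delta z\sum_x|\pi_x|^2\lesssim1$. Thus $H_2-H_0$, $H_3$ and $H_4$ are admissible.

The original interaction is also admissible. Its propagator satisfies (B1), because it conserves a photon count lying between $\mathcal N$ and $2\mathcal N$.

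We next verify (B1) for the propagator $U_2(t,s)$ of $H_2$. Write its Bogoliubov transformation as $\hat a\mapsto\mathsf U\hat a+\mathsf V\hat a^\dagger$, where $\hat a$ now includes all modes. Grönwall's inequality gives $\|\mathsf U\|+\|\mathsf V\|\lesssim1$.

In the state $U_2(t,s)|0\rangle$, consider the matrices $\langle\hat a\hat a^{\mathsf T}\rangle$ and $\langle\hat a^\dagger\hat a^{\mathsf T}\rangle$. Their equations contain free unitary evolution, linear terms bounded in Hilbert–Schmidt norm, and the source $\mathrm{diag}(\pi_x)$.

The free Duhamel integral of that source is, up to a constant factor, the two-photon solution of

$$i\dot\Psi=H_0\Psi+A^\dagger(\sqrt{\Delta z}\,\pi_x|0\rangle)_x,\qquad\Psi(s)=0 .$$

Lemma 5 with $\mathcal V=0$ bounds it. Grönwall's inequality then bounds the Hilbert–Schmidt norm of $\langle\hat a\hat a^{\mathsf T}\rangle=\mathsf U\mathsf V^{\mathsf T}$. Since $\mathsf U^\dagger\mathsf U\ge1$,

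$$\|\mathsf V\|_{\rm HS}\lesssim1 .\tag{B3}$$

Hence $U_2^\dagger(\mathcal N+1)U_2$ is a quadratic operator with a bounded number-conserving kernel, a Hilbert–Schmidt pair kernel and a bounded constant. It shifts the photon number by at most two and has norm $\lesssim n+1$ on sector $n$. Taking powers proves (B1) for $p\ge0$, and taking adjoints proves it for $p<0$.

### 3. Proof of Theorem 1

Define $\chi_0=U_2(t,0)|0\rangle$ and $\chi_{-1}=0$. For $j\ge1$, let

$$i\dot\chi_j=H_2\chi_j+H_3\chi_{j-1}+H_4\chi_{j-2},\qquad\chi_j(0)=0 .$$

By admissibility, Lemma 5 and induction,

$$\|\chi_j\|_p+|A\chi_j|_p\lesssim1\quad\text{for all }j,p.\tag{B4}$$

The remainder $\rho_k=\chi-\sum_{j\le k}\varepsilon^{j/2}\chi_j$ starts at zero. It solves the full fluctuation equation with source

$$\varepsilon^{(k+1)/2}\big(H_3\chi_k+H_4\chi_{k-1}+\sqrt\varepsilon H_4\chi_k\big)=\varepsilon^{(k+1)/2}(\varphi+A^\dagger\vartheta),$$

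where every $|\varphi|_p$ and $|\vartheta|_p$ is $\lesssim1$.

Now undo the displacement. For $p\ge0$, taking powers of the displaced number operator gives

$$\|(\mathcal N+1)^p\mathcal D^{\pm1}(\mathcal N+1)^{-p}\|\lesssim\varepsilon^{-p}.$$

Moreover, $\mathcal DA\mathcal D^\dagger-A$ is the column

$$\big(-2\varepsilon^{-1/2}\alpha(x)\hat a_x+\varepsilon^{-1}\sqrt{\Delta z}\,\alpha(x)^2\big)_x,$$

with $\alpha$ the amplitude of the field $\hat a$. Its norm on sector $n$ is $\lesssim\varepsilon^{-1}(n+1)$.

Thus $\mathcal D\rho_k$ solves, up to the phase, the original Schrödinger equation with a source of the form allowed in Lemma 5. Applying that lemma and displacing back gives

$$\|\rho_k\|_p\lesssim\varepsilon^{(k+1)/2-2p-10}.$$

The lost power does not depend on $k$. Apply this estimate at order $k+4p+20$ and bound the intervening terms by (B4). This yields

$$\|\rho_k\|_p\lesssim\varepsilon^{(k+1)/2}.\tag{B5}$$

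The vector $\chi_j$ has photon-number parity $(-1)^j$, and $\chi_0$ is Gaussian. By (B5), even moments therefore expand in even powers of $\sqrt\varepsilon$ and odd moments in odd powers, with Gaussian leading terms. These are the expansions used to derive (4).

Finally, a normalized quadrature $\hat q$ obeys $\|\hat q\Phi\|\le2\|(\mathcal N+1)^{1/2}\Phi\|$, uniformly in $f$ and $M$. Equations (B4) and (B5) with $k=3$ then give $|V_1|\lesssim1$ and $|V-V_0-\varepsilon V_1|\lesssim\varepsilon^2$. ∎

## Appendix C: Variance of the estimator

The norm $|\cdot|_{\mathbb A}$ is submultiplicative for pointwise products of the amplitudes $\alpha_x/\sqrt{\Delta z}$. Dispersion and loss do not increase it. Grönwall's inequality applied to (5) therefore bounds $w$, $y$ and $\zeta$ in this norm.

The local entries in (6) are sums of products of such amplitudes, so $W,X,Q,Z$ have operator norm $\lesssim1$. The same holds for $S(s,t)$ with $s\ge t$, for $Y$, and for the covariance matrices of $\xi(t)$ and $\eta(t)$.

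We need two Hilbert–Schmidt bounds:

$$\|S_{21}(s,t)\|_{\rm HS}\lesssim1,\qquad\|Y_{11}(t)\|_{\rm HS}\lesssim1 .\tag{C1}$$

Eliminating the reservoirs shows that $S(s,t)$ is the waveguide block of the Bogoliubov matrix of $U_2(s,t)$. The first bound thus follows from (B3).

For the second, let $\hat{\mathbf a}=(\hat a,\hat a^\dagger)$ and $\mathcal W(s)=\frac12{:}\hat{\mathbf a}^{\mathsf T}W(s)\hat{\mathbf a}{:}$. This operator is admissible. Its number-conserving kernel is bounded, and its pair kernel is local in the field $\hat a$, with $\Delta z\sum_x|(W_{11})_{xx}|^2\lesssim1$.

Lemma 5, applied with source $\mathcal W(s)U_2(s,t)|0\rangle$, gives

$$\Big\|\int_t^TU_2(s,t)^\dagger\,\mathcal W(s)\,U_2(s,t)|0\rangle\,ds\Big\|\lesssim1 .$$

The component of this vector with two photons in the waveguide is $\frac12\hat a^{\dagger\mathsf T}Y_{22}(t)\hat a^\dagger|0\rangle$. Its norm is $\|Y_{22}\|_{\rm HS}/\sqrt2$. Since $Y_{22}=\bar Y_{11}$, this proves (C1).

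Solving (7) gives

$$\xi_2(t)=S_{21}(t,0)v+\int_0^tS_{21}(t,s)\sqrt{2\kappa}\,dB_s,$$

$$\eta_1(t)=Y_{11}(t)\xi_1(t)+Y_{12}(t)\xi_2(t)+\int_t^T\big[S_{11}(s,t)^{\mathsf T}Y_{11}(s)+S_{21}(s,t)^{\mathsf T}Y_{21}(s)\big]\sqrt{2\kappa}\,dB_s .$$

By (C1), $\mathbb E\|\xi_2\|^2+\mathbb E\|\eta_1\|^2\lesssim1$.

For jointly circular Gaussian vectors $a$ and $b$, Wick's theorem gives

$$\mathrm{Var}(a^\dagger b)=\mathrm{Tr}\big[\mathrm{Cov}(a)\,\mathrm{Cov}(b)\big]\le\mathbb E\|a\|^2\,\|\mathrm{Cov}(b)\|.$$

Every term of (8) pairs $\xi_2$ or $\eta_1$ with a vector of bounded covariance. Each term therefore has variance $\lesssim1$. Minkowski's inequality for the sum and the time integral gives $\mathrm{Var}\,\Upsilon\lesssim1$. ∎
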